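\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbf L}
\newcommand{\X}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\title[Universality of Vorono\"\i\ cell volumes]{Universality of the law for Vorono\"\i\ cell volumes in infinitely large maps with arbitrary face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Vorono\"\i\ cells of two vertices at fixed distance $d$ in a random planar map whose volume tends to infinity. The face weights are critical, of any parity, and have either a finite variance (dimension $D=4$) or a power tail ($2<D<4$). For any bias between the two vertices, we prove that the volume of the finite cell, divided by $d^D$, has a limit law which depends on the weights only through $D$ and a scale factor. For $D=4$ we give its Laplace transform in closed form, which proves the universality predicted by Guitter. For $D<4$ we find its behavior at large and small volumes: the exponents are those conjectured by Guitter, but the conjectured prefactor at small volumes is not correct.
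\end{abstract}
\maketitle

\section{Introduction}

Two marked vertices split a planar map into two Vorono\"\i\ cells. When the vertices are picked uniformly in a large map, the fraction of the volume lying in one cell is uniform, as conjectured by Chapuy \cite{C} and computed by Guitter \cite{Ga}. In \cite{Gb}, Guitter fixes instead the distance $d$ between the two vertices and lets the volume tend to infinity. One cell then stays finite. For quadrangulations, he obtains the Laplace transform of its volume, in units of $(d/2)^4$, at large $d$. The derivation matches the local limit with the scaling limit, and the exchange of limits is not proved. For cells with a bias, he computes only the probability that a given cell is finite.

Two predictions are made in \cite{Gb}. The first is that the law is \emph{universal}: up to scale, it should hold for all maps in the class of pure gravity. The second concerns classes with another fractal dimension $D$. There the law should behave, at both large and small volumes, as the one-sided L\'evy law with Laplace transform $\exp(-c\,\sigma^{1/D})$.

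This paper treats maps with general face weights and cells with an arbitrary bias. We prove that the limit law exists and is universal for each $D\in(2,4]$ (Theorem~\ref{th:main}). For $D=4$ we compute it for every bias (Theorem~\ref{th:four}). Without bias it is Guitter's law, so the first prediction holds, under a finite variance assumption only. The values $D<4$ correspond to the maps with large faces of \cite{LGM}. For these, the probability of a finite rescaled volume larger than $x$ is of order $x^{-1/D}$, and the Laplace transform is of order $\sigma^{1/D-1/2}\exp(-c\,\sigma^{1/D})$ at large $\sigma$ (Theorem~\ref{th:stable}). The second prediction thus gives both exponents correctly, but misses a power of $\sigma$.

We rely on Miermont's coding with sources and delays \cite{M}, in the general form of \cite{BFG}, and on the continued fraction of Bouttier and Guitter \cite{BG}. For bipartite maps with large faces, this coding and its scaling limit were studied by Curien, Miermont and Riera \cite{CMR}. They also found the function $u^0$ below, and the use of Bessel bridges inside faces comes from their work. A continuum version of the coding for $D=4$ is constructed in \cite{Mo}. Our treatment of orthogonal polynomials follows the usual approach to Christoffel functions at an edge, see for instance \cite{DT}.

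Section~2 introduces the generating functions and their scaling limits. Section~3 derives the limit law from a normalization property. This property is established, and the law is analyzed, in Section~4 for pure gravity and in Section~5 for large faces. Section~6 lists what remains open. The more technical proofs are in three appendices.

\section{Bi-pointed maps with arbitrary face weights}

\subsection{The model}
Give a weight $q_k\ge0$ to each face of degree $k\geq 1$, with $q_k>0$ for some $k\ge3$, and set $\mathsf q(x)=\sum_kq_kx^{k-1}$. For $0\le z\le1$, let $(R(z),\tilde R(z))$ be the smallest non-negative solution of
\begin{equation}\label{eq:RR}
R=z+\sqrt R\,\langle\mathsf q(x)\cos\theta\rangle,\qquad \tilde R=\langle\mathsf q(x)\rangle,\qquad x=\tilde R+2\sqrt R\cos\theta ,
\end{equation}
where $\langle\cdot\rangle=\langle\cdot\rangle_z$ is the average over $\theta\in[0,\pi]$, taken term by term. Put $x_\pm=\tilde R\pm2\sqrt R$, $A_0=\langle\mathsf q'(x)\rangle$ and $A_1=\langle\mathsf q'(x)\cos\theta\rangle$. Differentiating \eqref{eq:RR} gives
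\begin{equation}\label{eq:dx}
(1-A_0\mp A_1)\,dx_\pm=\pm dz/\sqrt R .
\end{equation}
From now on $R$, $\tilde R$ and $x_\pm$ without argument are taken at $z=1$.

We assume that the weights are \emph{critical}: $R,\tilde R<\infty$ and $A_0+A_1=1$ at $z=1$. With $\mathsf p_k=k^{-1/2}q_kx_+^k$, we also assume that
\begin{equation}\tag{H}
\sum_kk^2\mathsf p_k<\infty\quad(D=4),\qquad\text{or}\qquad\sum_{j\ge k}\mathsf p_j\sim c\,k^{-D/2}\quad(2<D<4).
\end{equation}
The first case contains all critical weights with bounded degrees. We write $\alpha=D/2$, and $c,C$ denote positive constants which may vary.

By \eqref{eq:dx}, the intervals $[x_-(z),x_+(z)]$ increase with $z$. If all degrees are even, then $\tilde R=A_1=0$ and we set $\kappa=1$. Otherwise $A_1>0$, so $A_0<1$, and we set $\kappa=2$. In both cases $d\tilde R/dR=(\kappa-1)/\sqrt R$ at $z=1$. The $k$-th term of $A_0+A_1$ is a polynomial of degree less than $k$ in $R(z),\tilde R(z)$ with non-negative coefficients, and it is equivalent to $ck\mathsf p_k(x_+(z)/x_+)^k$ for $k\to\infty$, $z\to1$. So (H) gives $1-A_0-A_1\sim c\,(x_+-x_+(z))^{\alpha-1}$. By \eqref{eq:dx}, there is $\lambda>0$ such that
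\begin{equation}\label{eq:lambda}
1-z\sim\lambda\Big(\frac{x_+-x_+(z)}{\sqrt R}\Big)^{\alpha}\sim\lambda\,\kappa^\alpha\Big(1-\frac{R(z)}R\Big)^\alpha\qquad(z\to1).
\end{equation}

Let $\E_{N,d}$ be the expectation for maps with $N$ vertices and two marked vertices $v_1,v_2$ at distance $d$, drawn proportionally to their weight divided by their number of symmetries. Here $N$ runs over the residue class allowed by Euler's relation. Fix an \emph{asymmetry factor} $\omega\in(-1,1)$ and put $\mathsf b(v)=\mathrm{dist}(v,v_1)-\mathrm{dist}(v,v_2)$. The volume $n_2$ of the second cell may be defined by any rule such that
\[
\#\{v:\mathsf b(v)>\omega d\}-1\le n_2\le\#\{v:\mathsf b(v)\ge\omega d\},
\]
and we set $V=\lambda\,n_2/(d/2)^D$. For quadrangulations $\lambda=1$, and the volume used in \cite{Gb} is one such rule.

\subsection{A generating function for the two volumes}
A \emph{mobile} is a planar map made of labelled vertices, bivalent flags and nodes. A node of size $k$ has weight $q_k$ and carries a cyclic path with $k$ steps in $\{-1,0,1\}$. It is joined, in cyclic order, to a labelled vertex of height $j$ for each step $j\to j-1$, and to a flag of height $j+\frac12$ for each step $j\to j$. There are no other edges.

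We use the following bijection \cite[Theorem 1]{BFG}. Planar maps with integer heights which vary by at most $1$ along edges correspond to mobiles. Faces of degree $k$ become nodes of size $k$. Vertices with no lower neighbor become the faces of the mobile, and the other vertices become its labelled vertices. The height of the vertex inside a face is the largest integer strictly below all heights around the face, and this vertex is reached from every labelled vertex or flag of the face by a descending path. The mobile meets the map only at labelled vertices and at flags, which are the midpoints of the level edges. (In \cite{BFG} there are no level edges. One reduces to that case by inserting a vertex of height $j+1$ in each edge $(j,j)$.)

Let $R_i(z)$ and $\tilde R_i(z)$ count tree mobiles with positive heights, with a weight $z$ per labelled vertex, planted respectively at a labelled vertex of height $i$ and at a univalent flag of height $i+\frac12$. Without the positivity constraint one gets $R(z)$ and $\tilde R(z)$ \cite{BG}. We have $R_i=z/(1-L_i)$, where $L_i$ counts the single branches at the root. Hence bi-pointed maps at distance $d\ge2$, with weight $z^{N-2}$, are counted by
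\begin{equation}\label{eq:two}
\log\big(R_d(z)/R_{d-1}(z)\big).
\end{equation}

\emph{Broods.} The brood of a planted tree is the part reached from the root without crossing a labelled vertex. It has $k$ children (its labelled leaves), with height increments $\xi_1,\dots,\xi_k$. Let $K$ be the total size of its nodes and $\delta$ the range of its heights. At $z=1$, the weights divided by $R$ define a Galton--Watson tree of independent broods. As $R(z)/R=z\,\E(R(z)/R)^k$, \eqref{eq:lambda} shows that $\E k=1$ and that $k$ is in the normal domain of attraction of a stable law of index $\alpha$. Moreover, for $x\geq1$,
\begin{equation}\label{eq:mom}
\E[K^2+\delta^4;K\le x]\le Cx^{2-\alpha},\qquad\PP(K>x^2)+\PP(\delta>x)\le Cx^{-D}.
\end{equation}
Indeed, the nodes of a brood form a subcritical branching process started from a geometric number of nodes (its mean is $A_0<1$ when there are flags), and a node has size $j$ with probability $O(\mathsf p_j)$. Delete the nodes of size larger than $x$. The range of a bridge with $j$ steps has fourth moment $O(j^2)$. So in generation $m$, the second moment of the total size and the fourth moment of the largest range are both $O(e^{-cm}x^{2-\alpha})$. Minkowski's inequality gives the first bound. The second follows by Markov's inequality, since a deletion has probability $O(x^{-\alpha})$. The same bounds hold for broods planted at a flag.

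\emph{Blocks.} A block is a brood with a distinguished child, which separates the rest of the brood into sides $1$ and $2$. As $\E k=1$, the weights of blocks form a probability distribution. Reversing the chain of nodes from the root to the distinguished child preserves the weight and $K$. Thus the increment of this child is symmetric given $K$, and both sides carry the same mean number of children. The increment takes the values $0$ and $1$ with positive probability. Let $Y_n$ be the total increment of $n$ independent blocks.

\emph{Loops.} Take $s,t>0$ in $\frac1\kappa\mathbb Z$ with $s+t=d$, and give $v$ the height $\min(\mathrm{dist}(v,v_1)-s,\mathrm{dist}(v,v_2)-t)$, an integer up to a global shift. The mobile then has two faces, separated by a cycle. A point of height $h$ on the cycle is at distance $s+h$ from $v_1$ and $t+h$ from $v_2$, and every path from $v_1$ to $v_2$ meets the cycle. So the condition $\mathrm{dist}(v_1,v_2)=s+t$ says that the minimal height on the cycle is $0$. The number $n_2(s)$ of labelled vertices strictly inside the second face is an admissible volume for the asymmetry factor $(s-t)/d$.

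A cycle with $n\ge1$ labelled vertices is a cyclic sequence of $n$ blocks. We call it a loop, shift its heights so that the minimum on the cycle is $0$, and write $\sum_{\rm loops}=\sum_n\frac1n\E[\,\cdot\,;Y_n=0]$. Set
\[
X_1(s,z)=\mathbf 1\{\text{all heights on side 1 exceed }-s\}\prod_{\text{children $v$ on side 1}}\frac{R_{s+\mathrm{height}(v)}(z)}R,
\]
and define $X_2(t,z)$ in the same way. The configurations with $n\ge1$, with a weight $z_i$ per labelled vertex strictly inside face $i$, are counted by
\begin{equation}\label{eq:gf}
\sum_{\rm loops}\Delta_sX_1(s,z_1)\,\Delta_tX_2(t,z_2),\qquad\Delta_sf(s)=f(s)-f(s-1).
\end{equation}
Each loop contributes to one class of $s$ modulo $1$, the one which makes the indices integers.

\subsection{The scaling functions}
From now on $r\to\infty$, $\sigma\ge0$ is fixed and $z=\exp(-\lambda\sigma/r^D)$, except in formal series. Put $u_i(z)=1-R_i(z)/R$.

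\begin{lemma}\label{lem:two}
{\rm(i)} Locally uniformly in $y>0$,
\[
\kappa r^2u_{\lfloor ry\rfloor}(z)\to u^\sigma(y)=\frac{\alpha(\alpha-1)}{y^2}+v^\sigma(y),\qquad v^\sigma(y)=y^{-2}\mathfrak v(\sigma y^D),
\]
where $\mathfrak v$ is a Bernstein function which depends only on $D$. The function $u^\sigma$ is non-increasing, $v^\sigma$ is non-decreasing, and $0\le v^\sigma\le\sigma^{1/\alpha}\le u^\sigma$.

{\rm(ii)} As $x\to0$, $\mathfrak v(x)=c_1x-(c_2+o(1))x^{1+1/\alpha}$ with $c_1,c_2>0$.

{\rm(iii)} For a series $G$ supported on one residue class, let $G^*$ be the limit of $N^{2+1/\alpha}[z^N]G$ along that class. Then $f_i=(\log(R_i/z))^*$ exists, and for any finite product $(\prod R_{i_j})^*=\prod R_{i_j}(1)\sum f_{i_j}$. Moreover $f_i\sim c\,i^D$ and $f_i-f_{i-1}\sim Df_i/i$.
\end{lemma}

We next define a measure $\LL$ on continuous loops. Take a duration $\ell$ with measure $(\alpha-1)(2\pi\ell^3)^{-1/2}d\ell$, a Brownian bridge $B$ of duration $\ell$, and an independent closed set $\cZ\subset[0,\ell]$, specified below. Shift $B$ so that $\min_\cZ B=0$. The loop carries two measures $\nu_1,\nu_2$ on $\mathbb R$.

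$\bullet$ If $D=4$, then $\cZ=[0,\ell]$ and $\nu_1=\nu_2$ is $\frac32$ times the occupation measure of $B$.

$\bullet$ If $D<4$, then $\cZ$ is the closed range of a stable subordinator of index $\alpha-1$ run for a unit time, dilated so as to end at $\ell$. Its gaps have lengths $g_i$, and $B$ takes values $x_i,y_i$ at their ends. Take independent $\mathrm{Beta}(\alpha,\alpha)$ variables $\beta_i$. Join $x_i$ to $y_i$ by two independent Brownian bridges, called \emph{arcs}, of durations $a_i=g_i/\beta_i$ on side $1$ and $b_i=g_i/(1-\beta_i)$ on side $2$. Then $\nu_j$ is half the total occupation measure of the arcs on side $j$.

For a discrete loop, let $\nu_j$ give mass $1/(\kappa r^2)$ to $\mathrm{height}(v)/r$ for each child $v$ on side $j$.

\begin{lemma}\label{lem:loop}
For $\eta>0$, the distribution of $(\nu_1,\nu_2)$ under $r\sum_{\rm loops}\mathbf 1\{n\ge\eta r^{D-2}\}$ converges weakly to a finite measure $\LL_\eta$. Jointly, the extreme heights on side $j$, divided by $r$, converge to the ends of the support of $\nu_j$. As $\eta\downarrow0$, $\LL_\eta$ increases to the distribution of $(\nu_1,\nu_2)$ under $\LL$.
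\end{lemma}

\begin{lemma}\label{lem:local}
If $i/r\to y>0$, then
\begin{align*}
&\liminf\kappa r^3\big(-\Delta_iu_i(z)\big)\ge-(u^\sigma)'(y),\\
&\liminf\kappa r^3\Delta_i\big(u_i(z)-u_i(1)\big)\ge(v^\sigma)'(y).
\end{align*}
\end{lemma}

Lemma~\ref{lem:two} is proved in Appendix~A, and the other two in Appendix~B.

\section{The law for the finite cell in infinitely large maps}

Set $u^\sigma=+\infty$ on $(-\infty,0]$ and $\nu_{j,S}(f)=\int f(S+y)\,\nu_j(dy)$. For $S,T>0$, define
\[
\X_j^\sigma(S)=e^{-\nu_{j,S}(u^\sigma)},\qquad\X_j^*(S)=\nu_{j,S}(y^D)\,\X_j^0(S),
\]
\begin{equation}\label{eq:Phi}
\Phi_\sigma(S,T)=\frac{\LL\big[\partial_S\X_1^*(S)\;\partial_T\X_2^\sigma(T)\big]}{D\,(S+T)^{D-1}}.
\end{equation}
The functions $\X_j^\sigma$ and $\X_j^*$ are non-decreasing. They vanish below the threshold $-\min\operatorname{supp}\nu_j$ and are smooth above it. A positive threshold comes from the minimum of a single arc. So its law has no atom on $(0,\infty)$, and the functions do not jump there, because $\int(B-\min B)^{-2}=\infty$ for a Brownian bridge. They are therefore absolutely continuous on $(0,\infty)$. Lemma~\ref{lem:two}(i) and Brownian scaling give
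\begin{equation}\label{eq:dom}
0\le\partial_T\X_2^\sigma\le\partial_T\X_2^0,\qquad\Phi_{\sigma m^D}(S,T)=\Phi_\sigma(mS,mT).
\end{equation}

\begin{theorem}\label{th:main}
Let the weights be critical and satisfy {\rm(H)}, and let $\omega\in(-1,1)$. For every $\sigma>0$,
\[
\lim_{d\to\infty}\ \limsup_{N\to\infty}\ \big|\E_{N,d}[e^{-\sigma V}]-\Phi_\sigma(1+\omega,1-\omega)\big|=0 .
\]
The limit is the Laplace transform of a measure $\mathfrak P_{D,\omega}$ on $(0,\infty)$ which depends only on $D$ and $\omega$. Its mass $\Pi_D(\omega)=\Phi_0(1+\omega,1-\omega)$ is positive, and $\Pi_D(\omega)+\Pi_D(-\omega)=1$.
\end{theorem}

The missing mass corresponds to an infinite second cell. The proof uses only lower bounds, which turn out to be sharp because of the following fact. It is proved in Sections~4 and~5, independently of the theorem.

\begin{proposition}\label{prop}
For $\sigma\ge0$, the function $\Phi_\sigma$ is finite and continuous, and $\Phi_0(S,T)+\Phi_0(T,S)=1$.
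\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $r=d/2$ and $e_N(s)=\E_{N,d}[z^{n_2(s)}]$. In \eqref{eq:gf}, fix the loop and the volume of one face, and let $N\to\infty$ using Lemma~\ref{lem:two}(iii). Divide by the coefficient of \eqref{eq:two}. Fatou's lemma gives, with $t=d-s$,
\begin{align*}
\liminf_Ne_N(s)&\ge\frac1{f_d-f_{d-1}}\sum_{\rm loops}\Delta_sX_1^*(s)\,\Delta_tX_2(t,z),\\
\liminf_N\big(1-e_N(s)\big)&\ge\frac1{f_d-f_{d-1}}\sum_{\rm loops}\Big(\Delta_sX_1^*(s)\,\Delta_t\big(X_2(t,1)-X_2(t,z)\big)\\
&\hskip4.2cm+\Delta_sX_1(s,1)\,\Delta_tX_2^*(t)\Big).
\end{align*}

Consider a sequence of loops which converges as in Lemma~\ref{lem:loop}, and work above the thresholds. By Lemma~\ref{lem:two}, $X_1^*(s)/(\kappa r^2f_r)\to\X_1^*(S)$ when $s/r\to S$. These functions are monotone, so their increments converge as measures. The difference $\Delta_tX_2$ dominates, coefficient by coefficient, the sum of the terms in which exactly one factor is differenced and the others are taken at $t-1$. So Lemma~\ref{lem:local} gives, when $t/r\to T$,
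\begin{align*}
&\liminf r\Delta_tX_2(t,z)\ge\partial_T\X_2^\sigma(T),\\
&\liminf r\Delta_t\big(X_2(t,1)-X_2(t,z)\big)\ge\partial_T(\X_2^0-\X_2^\sigma)(T).
\end{align*}
The same holds with the sides exchanged.

Now average over the $\kappa r|I|+O(1)$ values of $s$ in $rI$, for a compact interval $I\subset(0,2)$. We use Lemma~\ref{lem:loop}, Fatou's lemma and $f_d-f_{d-1}\sim D2^{D-1}f_r/r$. The lower limits (in $N$, then in $d$) of the averages of $e_N$ and of $1-e_N$ are at least the averages over $S\in I$, with $T=2-S$, of
\[
\Phi_\sigma(S,T)\qquad\text{and}\qquad(\Phi_0-\Phi_\sigma)(S,T)+\Phi_0(T,S)=1-\Phi_\sigma(S,T).
\]
So the average of $e_N$ tends to that of $\Phi_\sigma$.

If $I$ lies to the left of $1+\omega$, then $n_2\le n_2(s)+1$ for $s\in rI$. If it lies to the right, then $n_2\ge n_2(s)-1$. Letting $I$ shrink to $1+\omega$ from either side and using the continuity of $\Phi_\sigma$ proves the convergence.

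A limit of Laplace transforms is a Laplace transform. Its mass is $\Phi_0$ by \eqref{eq:dom} and dominated convergence, and $\Phi_0>0$ by \eqref{eq:Phi}. There is no atom at $0$, since $\partial_T\X_2^\sigma\to0$ as $\sigma\to\infty$.
\end{proof}

\section{Explicit expressions for pure gravity}

Let $D=4$ and $\partial=\partial_S+\partial_T$. For $a,b\ge0$, put
\[
k_1=\frac{2a^2+b^2}{3\sqrt{2(a^2+b^2)}},\qquad k_2=\frac{a^2+2b^2}{3\sqrt{2(a^2+b^2)}},
\]
\[
\psi_{a,b}(S,T)=-\partial\Big[e^{-k_1S-k_2T}\Big(k_1+\frac a2\coth\frac{aS}2\Big)\Big(k_2+\frac b2\coth\frac{bT}2\Big)\Big],
\]
extended by continuity when $a$ or $b$ vanishes.

\begin{theorem}\label{th:four}
For $D=4$, $S=1+\omega$, $T=1-\omega$ and $b=\sqrt6\,\sigma^{1/4}>0$,
\[
\Phi_\sigma(S,T)=\frac{189}2\,[a^6]\,\partial_S\partial_T\,\partial\log\psi_{a,b}(S,T).
\]
At $\omega=0$, $2\Phi_\sigma$ is the Laplace transform of \cite{Gb}. Moreover,
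\begin{align*}
\Phi_0-\Phi_\sigma&\sim\frac{35\sqrt3}{2048}(1-\omega^2)^3(19-3\omega^2)\,\sigma^{1/4}&&(\sigma\to0),\\
\Phi_\sigma&\sim\frac94(3\sqrt2-4)(1+\omega)^3\,e^{-\sqrt6(1-\omega)\sigma^{1/4}}&&(\sigma\to\infty).
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:four}, and of Proposition~\ref{prop} for $D=4$]
Since $u^\sigma$ depends only on $D$, we may read it from the explicit $R_i$ of quadrangulations, recalled in \cite[Section 2]{Gb}:
\begin{equation}\label{eq:u4}
u^{a^4/36}(y)=\frac{a^2}6+\frac{a^2}{2\sinh^2(ay/2)}=\frac2{y^2}+\frac{a^4y^2}{120}-\frac{a^6y^4}{3024}+O(a^8y^6).
\end{equation}
By Vervaat's transformation, the occupation measure under $\LL$ is that of It\^o's excursion measure, normalized so that the mass of $\{\max>h\}$ is $1/h$. The Feynman--Kac formula and its first variation then read
\begin{equation}\label{eq:FK}
\begin{split}
&\LL\big[1-e^{-\frac12\int Q(B)}\big]=-\frac{\psi'(0)}{\psi(0)},\\
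&\LL\Big[\tfrac12{\textstyle\int} f(B)\;e^{-\frac12\int Q(B)}\Big]=\int_0^\infty f(y)\frac{\psi(y)^2}{\psi(0)^2}\,dy,
\end{split}
\end{equation}
for $Q,f\ge0$, where $\psi$ is the bounded positive solution of $\psi''=Q\psi$ on $[0,\infty)$.

Take $Q=3(U_1+U_2)$ with $U_1(y)=u^{a^4/36}(S+y)$ and $U_2(y)=u^{b^4/36}(T+y)$. We claim that $\psi(y)=\psi_{a,b}(S+y,T+y)$. Let $\phi_1=e^{-k_1(S+y)}(k_1+\frac a2\coth\frac{a(S+y)}2)$, and define $\phi_2$ similarly. Direct differentiation gives
\[
\phi_j''=(U_j+E_j)\phi_j,\qquad U_j'\phi_j=(2U_j-4E_j)\phi_j'-\gamma_j\phi_j,
\]
with $E_1=k_1^2-a^2/6$ and $\gamma_1=k_1(4k_1^2-a^2)$, and likewise for $j=2$. The values of $k_1,k_2$ are such that $E_1=E_2=E$ and $\gamma_1+\gamma_2=0$. Hence
\begin{align*}
(\phi_1\phi_2)'''&=(U_1'+U_2')\phi_1\phi_2+(U_1+U_2+2E)(\phi_1\phi_2)'\\
&\quad+2(U_1+E)\phi_1\phi_2'+2(U_2+E)\phi_1'\phi_2=Q\,(\phi_1\phi_2)' .
\end{align*}
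As $-(\phi_1\phi_2)'$ is positive and bounded, the claim follows.

Let $G_b=\LL[\X_1^*(S)\X_2^\sigma(T)]$. The second identity in \eqref{eq:FK} gives
\begin{equation}\label{eq:G}
G_b=\frac3{\psi_{0,b}(S,T)^2}\int_0^\infty(S+y)^4\,\psi_{0,b}(S+y,T+y)^2\,dy .
\end{equation}
Since $\psi_{0,0}=(S+T)/(ST)^2$, we find $G_0=S^4T(S^2+4ST+7T^2)/(S+T)^2$, so that
\[
G_0(S,T)+G_0(T,S)=\tfrac15\big((S+T)^5-S^5-T^5\big).
\]
For $y\ge0$ we have $S|(u^0)'(S+y)|\le8(u^0(S+y)-u^0(2S+y))$. Therefore $S\partial_S\X_1^*(S)\le C\X_1^*(2S)$ and $T\partial_T\X_2^0(T)\le C\X_2^0(2T)$. With \eqref{eq:dom}, we may differentiate under $\LL$ and get $\Phi_\sigma=\partial_S\partial_TG_b/(4(S+T)^3)$. This proves the proposition.

For $b>0$ we have $\X_2^\sigma\le e^{-c\ell}$, so we may insert the expansion \eqref{eq:u4} in the first identity of \eqref{eq:FK}. This gives $G_b=3024\,[a^6]\,\partial\log\psi_{a,b}$, which is the announced formula. The function $3\,\partial\log\psi_{a,b}$ is the solution $x(S,T,a,b)$ of the Riccati equation of \cite{Ga,Gb}. At $\omega=0$ we thus recover the coefficient computed in \cite[Section 3.3]{Gb}.

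The next two estimates are uniform for $(S,T)$ in a small complex neighborhood of a given point, so they may be differentiated.

$\bullet$ {\bf Large volumes.} We have $\psi_{0,b}(S,T)=b^3\psi_{0,1}(bS,bT)$, and this equals $\psi_{0,0}\,(1+O(b^2|S+T|^2))$ when $b|S+T|\le1$. Substituting $y\to y/b$ in \eqref{eq:G} gives, as $b\to0$,
\[
G_0-G_b\sim3I_0\,b\,\frac{(ST)^4}{(S+T)^2},\qquad I_0=\int_0^\infty\Big(\frac4{y^2}-y^4\psi_{0,1}(y,y)^2\Big)dy .
\]
Thus $\Phi_0-\Phi_\sigma\sim\frac3{256}I_0\,b\,(1-\omega^2)^3(19-3\omega^2)$. The expansion $2\Phi_\sigma=1-\frac{665\sqrt3}{1024}\sigma^{1/4}+\cdots$ of the explicit function at $\omega=0$ \cite{Gb} gives $I_0=35/(24\sqrt2)$.

$\bullet$ {\bf Small volumes.} As $b\to\infty$, $\psi_{0,b}$ is proportional to
\[
e^{-b(S+2T)/(3\sqrt2)}\,(1+\epsilon_b(S))\,\big(1+(6\sqrt2-6+o(1))e^{-bT}\big),\qquad\epsilon_b=O(1/b).
\]
So \eqref{eq:G} is a function of $S$ and $b$ alone, minus $(18(3\sqrt2-4)+o(1))\,b^{-1}S^4e^{-bT}$. Applying $\frac1{32}\partial_S\partial_T$ completes the proof.
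\end{proof}

\section{Maps with large faces}

\begin{theorem}\label{th:stable}
Let $2<D<4$, $S=1+\omega$ and $T=1-\omega$. Then, with constants depending on $D$ and $\omega$,
\begin{align}
\Phi_0-\Phi_\sigma&\asymp\sigma^{1/D}&&(\sigma\to0),\label{eq:large}\\
\Phi_\sigma&\asymp\sigma^{1/D-1/2}\,e^{-2(1-\omega)\sigma^{1/D}}&&(\sigma\to\infty).\label{eq:small}
\end{align}
\end{theorem}

The Tauberian theorems of de Haan--Stadtm\"uller and de Bruijn \cite[Sections 2.10 and 4.12]{BGT} then give
\begin{align*}
\mathfrak P_{D,\omega}((x,\infty))&\asymp x^{-1/D}&&(x\to\infty),\\
-\log\mathfrak P_{D,\omega}((0,x])&\sim(D-1)\Big(\frac{2(1-\omega)}D\Big)^{\frac D{D-1}}x^{-\frac1{D-1}}&&(x\to0).
\end{align*}
These are the exponents conjectured in \cite[Section 4]{Gb}. The full small volume form conjectured there is, up to constants, that of a L\'evy density. It would imply $\Phi_\sigma\sim C\exp(-c\,\sigma^{1/D})$, which \eqref{eq:small} rules out.

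We prove Proposition~\ref{prop} and \eqref{eq:large} in this section, and \eqref{eq:small} in Appendix~C.

\subsection{Bessel bridges along the loop}
Weight a Brownian bridge of duration $a$ from $x$ to $y$ by $\mathbf 1\{B>0\}\exp(-\frac12\int\gamma(\gamma-1)B^{-2})$, with $\gamma>1$. It becomes a Bessel bridge of dimension $2\gamma+1$, with total mass $J_\gamma(xy/a)$ \cite[Chapter XI]{RY}, where
\[
J_\gamma(w)=\sqrt{2\pi w}\,e^{-w}I_{\gamma-1/2}(w)=\frac1{\Gamma(\gamma)}\int_0^{2w}e^{-s}s^{\gamma-1}\Big(1-\frac s{2w}\Big)^{\gamma-1}ds .
\]
We have $J_\gamma(w)\asymp\min(1,w)^\gamma$ and $wJ_\gamma'/J_\gamma\asymp\min(1,1/w)$. The Laplace transform of $w^{\gamma-1}J_\gamma(w)/\Gamma(\gamma)$ is $(p+p^2/2)^{-\gamma}$. These functions therefore form a convolution semigroup in $\gamma$, and for $\beta$ with law $\mathrm{Beta}(\alpha,\alpha)$,
\begin{equation}\label{eq:conv}
\E\big[J_\alpha(\beta w)\,J_\alpha((1-\beta)w)\big]=J_D(w).
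\end{equation}

Call \emph{spine} the data $(\ell,\cZ,B|_\cZ)$, and put $M=\max_\cZ B$. A bar denotes the expectation given the spine and the $\beta_i$. The two sides are then independent, and
\[
\overline{\X_1^0}(S)=\prod_iJ_\alpha\big((S+x_i)(S+y_i)/a_i\big).
\]
Let $\mathsf A=\sum_ia_i(1+M+\sqrt{a_i})^D$ and $\mathsf B=\sum_ib_i(1+M+\sqrt{b_i})^{D-2}$.

\begin{lemma}\label{lem:der}
Locally uniformly in $S,T\in(0,2)$,
\begin{align*}
&\overline{\partial_S\X_1^*}\le C\,\mathsf A\,\overline{\X_1^0}(4),\qquad\overline{\partial_T\X_2^0}\le C\,\overline{\X_2^0}(4),\\
&\overline{\partial_T(\X_2^0-\X_2^\sigma)}\le C\sigma(1+\mathsf B)\,\overline{\X_2^0}(4).
\end{align*}
The first two left-hand sides are continuous in $S$ and $T$. For $S\ge1$ we also have $\overline{\partial_S\X_1^*}\le CS^{D-1}(1+M)^D\sum_ia_i$.
\end{lemma}

\begin{proof}
Under the weight $\X_1^0(S)$, the arcs are independent Bessel bridges, and $\nu_{1,S}(|(u^0)'|)$ has mean $\Theta(S)=\partial_S\log\overline{\X_1^0}(S)$. The estimate on $J_\alpha'/J_\alpha$ shows that $\Theta\asymp\Theta(S)$ on $[S,2S]$. Hence
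\[
(1+S\Theta(S))\,\overline{\X_1^0}(S)\le C\,\overline{\X_1^0}(2S),
\]
which gives the second bound. For $\gamma>0$, the mean of $\nu_{1,S}(y^\gamma)$ is at most $C\sum a_i(S+M+\sqrt{a_i})^\gamma$. This functional increases with the arcs, while $\nu_{1,S}(|(u^0)'|)$ decreases. They are negatively correlated by the FKG inequality, which applies since Bessel kernels are totally positive \cite{KR}. So
\[
\overline{\partial_S\X_1^*}\le CS^{-1}\,\overline{\X_1^0}(2S)\sum_ia_i(S+M+\sqrt{a_i})^D .
\]
This gives the first bound. It also gives the last one, because $\overline{\X_1^0}(2S)\le C\min(1,(S+M)^2/a_i)^\alpha$ for each $i$. The third bound follows in the same way from
\[
\partial_T(\X_2^0-\X_2^\sigma)\le\X_2^0\,\big(\nu_{2,T}(|(u^0)'|)\,\nu_{2,T}(v^\sigma)+\nu_{2,T}((v^\sigma)')\big).
\]
Indeed, $\mathfrak v$ is concave with $\mathfrak v'(0)<\infty$, so $v^\sigma\le C\sigma y^{D-2}$ and $(v^\sigma)'\le C\sigma y^{D-3}\le C\sigma(y^{D-2}+y^{-3})$.

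Finally, the first two quantities are built from integrals of $y^{-3}$, $y^{D-1}$ and $y^D$ against one-time and two-time marginals of Bessel bridges of dimension $D+1>3$. These integrals are continuous in the endpoints, and the bounds above make the sums over $i$ locally uniformly convergent.
\end{proof}

Let $\LL^h=\overline{\X_1^0}(h)\,\overline{\X_2^0}(h)\,\LL$, which increases with $h$. By \eqref{eq:conv}, the weight of a spine under $\LL^h$ is $\prod_iJ_D((h+x_i)(h+y_i)/g_i)$. This has the following consequence. Under $\int_0^\infty dh\,\LL^h$, the shifted spine is obtained by taking $\ell$ with measure $(\alpha-1)d\ell/\ell$, then $\cZ$, and then an \emph{independent Bessel loop of dimension $2D+1$}, restricted to $\cZ$. By a Bessel loop we mean the rotation invariant measure on closed paths of duration $\ell$ built from the kernel
\begin{equation}\label{eq:ker}
(2\pi g)^{-1/2}e^{-(x-y)^2/2g}J_D(xy/g)\le C(xy)^Dg^{-D-1/2}.
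\end{equation}
The two sides of \eqref{eq:ker} are comparable when $x,y=O(\sqrt g)$.

\begin{lemma}\label{lem:tail}
Let $\rho=1+1/\alpha$. For $0<\sigma\le1$,
\begin{align*}
&\LL^4[\mathsf A]<\infty,\qquad\LL^4\big[\mathsf A\min(1,\sigma(1+\mathsf B))\big]\le C\sigma^{1/D},\\
&\LL\big[\X_1^0(4)\,\X_2^0(4)\,\nu_{1,4}(y^{D-2})^\rho\big]<\infty .
\end{align*}
\end{lemma}

\begin{proof}
Put $\Xi=1+M+\sqrt\ell$. Under $\LL^4$, given the spine, the $\beta_i$ are independent. Their densities are at most $C\beta^{\alpha-1}\min(1,W_i\beta)^\alpha$, with $W_i=\Xi^2/g_i$. Hence $\E\beta_i^{-1}\le C$ and $\E\beta_i^{-1-\alpha}\le CW_i$, and H\"older's inequality gives $\E\beta_i^{-\alpha}\le CW_i^{\alpha-1}$. The same holds for $1-\beta_i$. Given the spine, we get
\[
\E\mathsf A\le C\ell\,\Xi^D,\qquad\E\mathsf B\le C\ell\,\Xi^{D-2},\qquad\E[\mathsf A\mathsf B]\le\E\mathsf A\,\E\mathsf B,
\]
the last because $\mathsf A$ decreases and $\mathsf B$ increases with each $\beta_i$. For independent $\zeta_i\ge0$ we have $\E(\sum\zeta_i)^\rho\le(\sum\E\zeta_i)^\rho+\sum\E\zeta_i^\rho$. Apply this to the contributions of the Bessel arcs to $\nu_{1,4}(y^{D-2})$. As $\rho D=D+2$, the $\rho$-th moment is also at most $C\ell\,\Xi^D$.

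We claim that, for $L\ge1$ and fixed $p\ge0$,
\begin{equation}\label{eq:key}
\LL^4\big[\Xi^p;\,L^2\le\ell\le4L^2\big]\le CL^{p-D-3}.
\end{equation}
Bound $\LL^4$ by $\frac14\int_4^8\LL^hdh$. The Bessel loop must then go below $8$ at some time of $\cZ$. The ratios $g_i/\ell$ have intensity
\begin{equation}\label{eq:PD}
c\,x^{-\alpha}(1-x)^{\alpha-2}dx\quad\text{on }(0,1)
\end{equation}
\cite{PY}. The set $\cZ$ is covered by $C\sum\min(1,g_i)$ intervals of length $\frac12$, and this number has mean $O(L^{D-2})$. For one such interval, use Gaussian bounds inside it and \eqref{eq:ker} for the rest of the loop. The integral of $\Xi^p$ over the Bessel loops which go below $8$ in this interval is then $O(L^{p-2D-1})$. This proves \eqref{eq:key}.

A dyadic scale $L$ thus contributes $O(1/L)$ to the first and third integrals, and $O(\min(1,\sigma L^D)/L)$ to the second. Since $\LL^4\le\LL$, the durations $\ell\le1$ contribute $O(1)$ and $O(\sigma)$ respectively. Summing over the scales proves the lemma.
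\end{proof}

\subsection{The normalization}
We prove Proposition~\ref{prop} for $D<4$. By scaling we may take $S,T<2$. Lemmas~\ref{lem:der} and~\ref{lem:tail} show that $\Phi_0$ is finite and continuous. At a given point $(S,T)$, the integrand of \eqref{eq:Phi} is continuous for almost every loop. So \eqref{eq:dom} and generalized dominated convergence give the continuity of $\Phi_\sigma$.

Fix a closed rectangle $\mathcal R\subset(0,2)^2$, and write $\square$ for the double difference at its corners. Count in two ways the bi-pointed maps with delays $(s,t)\in r\mathcal R$, with the extra weight $r(1-z^{N-2})$. On one hand we use \eqref{eq:two} and Lemma~\ref{lem:two}(i). On the other hand we use loops and Lemma~\ref{lem:loop}. The cycles with fewer than $\eta r^{D-2}$ labelled vertices contribute $O(\sqrt\eta)+o(1)$, by \eqref{eq:short} in Appendix~B. In the limit,
\[
\iint_{\mathcal R}(v^\sigma)'(S+T)\,dS\,dT=\LL\Big[\square\big(\X_1^0\X_2^0(1-e^{-F})\big)\Big],\qquad F=\nu_{1,S}(v^\sigma)+\nu_{2,T}(v^\sigma).
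\]
Let $\sigma\to0$. We have $0\le F-(1-e^{-F})\le\min(F,F^2)$ and $1<\rho<2$. By Lemma~\ref{lem:tail} and dominated convergence, replacing $1-e^{-F}$ by $F$ costs $o(\sigma^\rho)$. By Lemma~\ref{lem:two}(ii), $\sigma^{-\rho}(c_1\sigma y^{D-2}-v^\sigma)$ is bounded by $Cy^D$ and tends to $c_2y^D$. We may therefore identify the coefficients of $\sigma^\rho$:
\[
\iint_{\mathcal R}D(S+T)^{D-1}dS\,dT=\LL\big[\square(\X_1^*\X_2^0+\X_1^0\X_2^*)\big].
\]
Hence $\Phi_0(S,T)+\Phi_0(T,S)=1$ almost everywhere, and everywhere by continuity.\qed

\subsection{The large volume limit}
The upper bound in \eqref{eq:large} follows from Lemmas~\ref{lem:der} and~\ref{lem:tail}. For the lower bound, let $L=\sigma^{-1/D}$ be large and $h_0=\min(S,T)$. For every $h\le h_0$, the product $\partial_S\X_1^*\,\partial_T(\X_2^0-\X_2^\sigma)$ is at least $\X_1^0(h)\X_2^0(h)$ times
\begin{equation}\label{eq:prod}
\nu_{1,S}(|(u^0)'|)\;\nu_{2,T}(|(u^0)'|)\;\nu_{1,S}(y^D)\,\big(1-e^{-\nu_{2,T}(v^\sigma)}\big).
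\end{equation}
Average over $h\in(0,h_0)$, so that the spine becomes a Bessel loop. Call a gap \emph{low} if $1\le g_i\le2$ and the Bessel loop is below $h_0$ at both its ends. Keep only the spines with $L^2\le\ell\le2L^2$, a gap longer than $\ell/2$, and a low gap.

Given such a spine, the Bessel arcs of the low gap make the first two factors of \eqref{eq:prod} at least $c$, with probability at least $c$. Independently, with probability at least $c$, both arcs of the long gap spend a time $cL^2$ above $cL$, where $v^\sigma\ge cL^{-2}$. So \eqref{eq:prod} has conditional mean at least $cL^{D+2}$.

It remains to estimate the mass of these spines. With probability at least $c$, the set $\cZ$ has a long gap and $\mathcal N\ge cL^{D-2}$ gaps with $1\le g_i\le2$, by the law of large numbers for the jumps of a subordinator. Fix such a set. By \eqref{eq:ker}, the loops for which a given gap is low have mass of order $L^{-2D-1}$. For two gaps whose left ends are at cyclic distance $j\ge1$, the mass is $O(j^{-D-1/2}L^{-2D-1})$, which is summable. The number of low gaps thus has first and second moments of order $\mathcal NL^{-2D-1}$. By the Cauchy--Schwarz inequality, it is non-zero on a set of mass at least $cL^{-D-3}$. Hence $\Phi_0-\Phi_\sigma\ge c/L$.\qed

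\section{Conclusion}

The law of the finite Vorono\"\i\ cell depends on the face weights only through $D$. It is explicit for $D=4$, and its tail exponent is $1/D$ in the whole range. Several questions are left open. For $D<4$, the estimates \eqref{eq:large} and \eqref{eq:small} hold up to constants, and we have not shown that the ratios converge. Our statements concern distributions and not densities. Finally, critical weights whose tail has a slowly varying correction are not covered by (H).

\appendix
\section{Estimates for the two-point function}

We prove Lemma~\ref{lem:two}. Define a measure $\mu_z$ on $[x_-,x_+]$ by $\int G\,d\mu_z=\int_0^z\langle G\rangle_{z'}dz'$. Its moments count rooted maps with a given root degree and a weight $z$ per vertex, since $\langle x^k\rangle_z$ counts the pointed ones. By \cite{BG}, their Jacobi continued fraction has coefficients $\tilde R_n(z)$ and $R_n(z)$. So the monic orthogonal polynomials of $\mu_z$ have squared norms $h_n(z)=zR_1(z)\cdots R_n(z)$.

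Write these polynomials as $R^{n/2}y_n(\theta)$ at $x=\tilde R+2\sqrt R\cos\theta$, and let $p_n$ be the orthonormal ones. With $\tilde u_n=(\tilde R-\tilde R_n(z))/\sqrt R\ge0$, we have $y_{-1}=0$, $y_0=1$ and
\begin{equation}\label{eq:rec}
y_{n+1}-2\cos\theta\,y_n+y_{n-1}=\tilde u_ny_n+u_ny_{n-1}.
\end{equation}
The sequence $P_n=y_n(0)$ is increasing and convex. The quantity $\mathcal E_n=|y_n-e^{i\theta}y_{n-1}|$ satisfies $\mathcal E_{n+1}\le\mathcal E_n+\tilde u_n|y_n|+u_n|y_{n-1}|$. By induction,
\begin{equation}\label{eq:en}
\mathcal E_n\le P_n-P_{n-1},\qquad|y_n(\theta)|\le P_n .
\end{equation}

\subsection*{Proof of (i)}
By \eqref{eq:lambda}, the distribution of $r\theta$ under $r^{D+1}\mu_z$ converges vaguely to $\frac\lambda\pi m^\sigma$, where
\[
m^\sigma([0,k])=\int_{\sigma^{1/D}}^{\infty}\sqrt{(k^2-s^2)_+}\;d(s^D).
\]
Also $\mu_z(\theta\le\epsilon)\le C\epsilon^{D+1}$. Let $1/\mathcal K^\sigma(y)$ be the infimum of $\int F^2dm^\sigma$ over even real entire functions of exponential type at most $y$ with $|F|\le F(0)=1$ on $\mathbb R$. This class is compact, so $0<\mathcal K^\sigma<\infty$. By scaling, $\mathcal K^\sigma(y)=y^{D+1}\mathcal K^{\sigma y^D}(1)$. We claim that
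\begin{equation}\label{eq:chr}
r^{-D-1}\sum_{n\le ry}p_n(x_+)^2\to\frac\pi\lambda\,\mathcal K^\sigma(y)
\end{equation}
at continuity points. The inverse of the sum is the minimum of $\int G^2d\mu_z$ over polynomials of degree at most $ry$ with $G(x_+)=1$. The minimizer is proportional to $\sum p_n(x_+)p_n$, so it is bounded by $1$, by \eqref{eq:en}. As a function of $r\theta$ it has subsequential limits in the class above, and Fatou's lemma gives one inequality. Conversely, multiply an admissible $F$ by an admissible Schwartz function of type $\epsilon$. For the product $F_1$, the sum $\sum_jF_1(r(\theta+2\pi j))$ is a polynomial in $x$ of degree at most $r(y+\epsilon)$, and it gives the other inequality.

At $z=1$, \eqref{eq:chr} shows that $P_n$ grows polynomially. As $u_n$ is non-increasing, \eqref{eq:rec} gives $P_n\ge c\exp(cn\sqrt{u_n})$, so $\sum u_n(1)<\infty$. Also
\[
0\le u_n(z)-u_n(1)\le1-R(z)/R=(\sigma^{1/\alpha}+o(1))/(\kappa r^2).
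\]
Thus $p_n(x_+)^2/P_n^2=1/(z\prod_{i\le n}(1-u_i(z)))$ tends to a positive constant when $n\asymp r$. By \eqref{eq:chr} and convexity, $r^{-\alpha}P_{\lfloor ry\rfloor}$ converges locally uniformly to a positive convex function $P$, with $P^2$ proportional to $(\mathcal K^\sigma)'$. By \eqref{eq:rec}, $r^2(u_n+\tilde u_n)$ then converges weakly to $u^\sigma:=P''/P$. By monotonicity, it converges pointwise at continuity points.

If $\kappa=2$, then $\tilde R_n(z)/\tilde R$ is the mean of $\prod(1-u_{n+\xi_j})$, on the event that all heights are positive, for a brood planted at a flag. The mean number of children is $(R/\tilde R)\,d\tilde R/dR=\sqrt R/\tilde R$, and $\PP(\delta>\epsilon r)=o(r^{-2})$ by \eqref{eq:mom}. Hence $\tilde u_n$ lies between $u_{n+\epsilon r}-o(r^{-2})$ and $u_{n-\epsilon r}+o(r^{-2})$. In both cases, therefore, $\kappa r^2u_n\to u^\sigma$.

The scaling of $\mathcal K^\sigma$ gives $P\propto y^\alpha$ at $\sigma=0$, and the stated form of $u^\sigma$. The monotonicity and the bounds are inherited from the discrete quantities. They force $u^\sigma$ to be continuous, so the convergence is locally uniform. Finally $\mathfrak v$ is a limit of Bernstein functions of $\sigma$.

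\subsection*{Proof of (iii)}
The function $\tilde R(z)$ is a power series in $R(z)$ with non-negative coefficients and a finite derivative at $R$. So Lagrange inversion and the local limit theorem for sums of copies of $k$ give
\[
\Big(\int x^jd\mu_z\Big)^*=c_0\Lambda(x^j),\qquad\Lambda(G)=\frac d{dR}\langle G\rangle\Big|_{z=1}=\frac{\langle G'(x)(\kappa-1+\cos\theta)\rangle}{\sqrt R},
\]
with $c_0>0$ independent of $j$. By Euler's relation, each series that we consider is a monomial times a series in $z^p$, where $p$ is the span of $k$.

We apply the theorem of Chover, Ney and Wainger \cite{CNW} in the variable $z^p$. It says that the series for which $G^*$ exists form an algebra, with $(GH)^*=G^*H(1)+G(1)H^*$. It also says that $\varphi(G)^*=\varphi'(G(1))G^*$ if $\varphi$ is analytic near $G(\{|z|\le1\})$. The Hankel determinant of $\mu_z$ equals $h_0\cdots h_n$, and $R_i/z=1/(1-L_i)$ with $|L_i|<1$ on the closed disk. By induction, $R_i^*$ and $f_i=R_i^*/R_i(1)$ exist. The first variation of the logarithm of the determinant is $c_0\sum_{j\le n}\Lambda(p_j^2)$, with $p_j$ taken at $z=1$. Hence
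\[
f_n=c_0\,\Lambda(p_n^2-p_{n-1}^2).
\]
If $\kappa=1$, then $p_n^2$ is even, and $\langle G'\rangle=0$ for even $G$. So in both cases an integration by parts gives, for these polynomials,
\begin{equation}\label{eq:Lam}
\Lambda(G)=\frac{\langle G'(x)(1+\cos\theta)\rangle}{\sqrt R}=\frac1{4\pi R}\int_0^\pi\frac{G(x_+)-G(x)}{\sin^2(\theta/2)}\,d\theta .
\end{equation}
If $G$ has degree $O(n)$, Bernstein's inequality bounds the last numerator by $C\|G\|_\infty\min(1,n^2\theta^2)$.

We know that $P_n\sim cn^\alpha$, $\mathcal E_n=O(n^{\alpha-1})$ and $u_n+\tilde u_n\sim\alpha(\alpha-1)/n^2$. By \eqref{eq:rec} and \eqref{eq:en}, $y_{\lfloor ns\rfloor}(k/n)/P_n$ converges, with its first two rescaled differences, to a solution $\mathcal Y_k(s)$ of $\mathcal Y''=(u^0-k^2)\mathcal Y$. Bernstein's inequality gives $\mathcal Y_k(s)\sim s^\alpha$ at $0$, which determines this solution. By dominated convergence,
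\[
\Lambda(p_n^2)\sim c\,n^{D+1}\int_0^\infty\big(1-\mathcal Y_k(1)^2\big)\frac{dk}{k^2},
\]
and the integral is positive because $|\mathcal Y_k(1)|\le1$ and $\mathcal Y_k(1)$ is not constant.

Now let $G_n=p_{n+1}^2-2p_n^2+p_{n-1}^2$. Both $y_n\sin\theta$ and $y_{n\pm1}-y_n\cos\theta$ are $O(n^{\alpha-1})$, by \eqref{eq:en}. With \eqref{eq:rec}, this gives $\|G_n\|_\infty=O(n^{D-2})$. Also $n^{2-D}G_n$ converges at $\theta=k/n$. So $n^{1-D}\Lambda(G_n)$ converges, again by \eqref{eq:Lam}. Summing twice and comparing with $\Lambda(p_n^2)$ shows that the limit is positive. Since $f_{n+1}-f_n=c_0\Lambda(G_n)$, this proves (iii).

\subsection*{Proof of (ii)}
Keep the polynomials of $\mu_1$ and take $r$ an integer. We have $|y_n|,|y_{n-1}|\le\mathcal E_n/\sin\theta$, hence $\mathcal E_{n+1}\le\mathcal E_n(1+C/(n^2\sin\theta))$. With \eqref{eq:en}, this gives $|y_n|\le C\min(n+1,1/\sin\theta)^\alpha$. As the intervals $[x_-(z'),x_+(z')]$ are nested, $\langle p_n^2\rangle_{z'}\le Cr^{D-1}$ for $n\le r$ and $z\le z'\le1$. So the matrix $\mathsf M_{mn}=\int_z^1\langle p_mp_n\rangle_{z'}dz'$, $m,n\le r$, has entries $O(\sigma/r)$. For small $\sigma$,
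\[
\frac{h_r(z)}{h_r(1)}=\min_{e_r=1}e^{\mathsf T}(I-\mathsf M)e=1-\mathsf M_{rr}+O(\sigma^2/r).
\]

Regard $\langle p_r^2\rangle$ as a function of the two ends of the interval. Its first derivatives are $O(r^{D+1})$, by \eqref{eq:Lam} and its analog at the left end. Its second derivatives are $O(r^{D+3})$, by the same bound and Markov's inequality for polynomials. Taylor's formula and \eqref{eq:lambda} give
\[
r\,\mathsf M_{rr}=C_r\,\sigma-(c+o(1))\,\sigma^{1+1/\alpha}+O(\sigma^{1+2/\alpha})+o(1),
\]
with $C_r$ bounded and independent of $\sigma$. On the other hand, $\kappa r\log(h_r(1)/h_r(z))\to\int_0^1v^\sigma$ by (i). Therefore, as $\sigma\to0$,
\[
\int_0^1y^{-2}\mathfrak v(\sigma y^D)\,dy=C\sigma-c\,\sigma^{1+1/\alpha}+O(\sigma^2).
\]
By concavity, $c_1=\mathfrak v'(0)$ is finite and positive, and $\mathfrak r(x)=c_1x-\mathfrak v(x)$ is non-decreasing. The last display says that $\int_0^\epsilon y^{-2}\mathfrak r(y^D)dy\sim c\,\epsilon^{D+1}$. Monotonicity then gives $\mathfrak r(x)\sim c_2x^{1+1/\alpha}$.\qed

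\section{Convergence of the loops}

\subsection*{Large broods for $D<4$}
By the proof of \eqref{eq:mom}, the broods with $K>\eta r^2$ and no node larger than $\epsilon r^2$ have probability $O(\epsilon^{2-\alpha}\eta^{-2}r^{-D})$. Marking a node of size $j>\epsilon r^2$ splits a brood into three parts. The ancestral part has a finite measure which does not depend on $j$. The path of the node is a random walk bridge with variance $2\sqrt R/x_+$ per step. Independent broods hang from its flags. By \eqref{eq:mom}, with high probability they all have range $o(r)$ and size $o(r^2)$.

The mean number of children per step is $(\sqrt R+R\,d\tilde R/dR)/x_+=\kappa\sqrt R/x_+$, that is, $\kappa/2$ per unit of variance. Donsker's theorem for bridges, the law of large numbers and (H) give the following. Under $r^D\PP$ restricted to $K>\eta r^2$, the sequence of rescaled heights of the children converges to a Brownian bridge, whose duration has measure $c\,\ell^{-1-\alpha}d\ell$ on $\ell>c\eta$. Their counting measure, divided by $\kappa r^2$, converges to half its occupation measure.

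\subsection*{The tree equation}
Decomposing a tree at its first brood gives, with $u_i=u_i(z)$,
\[
\E\Big[\mathbf 1\{\text{positive heights}\}\prod_{j\le k}(1-u_{i+\xi_j})-1+ku_i\Big]=(1-u_i)(1/z-1).
\]
Sum against $r^{D-1}\varphi(i/r)$, for $\varphi$ smooth with compact support in $(0,\infty)$. For broods with $\delta\le\epsilon r$, expand the product to second order. In the linear term $\sum_j(u_i-u_{i+\xi_j})$, move the shifts onto $\varphi$ and use the symmetry of the increments.

For $D=4$, the broods with $\delta>\epsilon r$ are negligible, since $\E[K^2+\delta^4]<\infty$. With $\Sigma=\E k(k-1)$ and $\Sigma'=\E\sum\xi_j^2$, we get $\Sigma(u^0)^2=\kappa\Sigma'(u^0)''$. As $u^0=2/y^2$, this means
\begin{equation}\label{eq:Sig}
\Sigma=3\kappa\Sigma' .
\end{equation}
For $D<4$, the same expansion and \eqref{eq:mom} show that the broods with $K\le\eta r^2$ contribute $O(\eta^{2-\alpha})$. The others converge as above. Take $\sigma=1$, write $u^1=1+w$, and subtract the equation for $i=\infty$. We get, for $y>0$,
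\begin{equation}\label{eq:tree}
\int_0^\infty\Big(\frac\ell2w(y)-\mathsf e_\ell(y)\Big)\frac{d\ell}{\ell^{1+\alpha}}=0,\qquad\mathsf e_\ell(y)=e^{-\ell/2}\,\E\big[1-e^{-\frac12\int_0^\ell w(y+B)}\big],
\end{equation}
where $B$ is a Brownian bridge from $0$ to $0$.

\subsection*{Proof of Lemma~\ref{lem:loop}}
Consider first $n\sim\tau r^{D-2}$ independent blocks, without conditioning.

For $D=4$, a block has $\Sigma/2$ children per side on average, its increment has variance $\Sigma'$, and its range has a finite second moment. By Donsker's theorem and the law of large numbers, each $\nu_j$ tends to the Brownian occupation measure multiplied by $\Sigma/(2\kappa\Sigma')$. This factor is $\frac32$ by \eqref{eq:Sig}.

For $D<4$, \eqref{eq:mom} shows that the blocks with $K\le\eta r^2$ contribute $O(\eta^{2-\alpha})$ to the mean mass of $\nu_j$ and to the mean sum of the squared rescaled ranges. Their increments are centered, so they are negligible as $\eta\to0$. The other blocks converge to a Poisson process. Distinguishing a child cuts the bridge into two arcs of durations $a,b$, with intensity $c(a+b)^{-1-\alpha}da\,db$. The increment is Gaussian with variance $g=ab/(a+b)$. With $\beta=b/(a+b)$, the intensity becomes $c\,g^{-\alpha}(\beta(1-\beta))^{\alpha-1}dg\,d\beta$. So the limit is a Brownian motion sampled on the range of a stable subordinator of index $\alpha-1$, with the arcs of Section~2.3.

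In both cases, Gnedenko's local limit theorem applies to $Y_n$, with a symmetric stable density of index $D-2$. Now condition on $Y_n=j$, with $j/r$ convergent. The law of the first $(1-\epsilon)n$ blocks has a bounded and convergent density with respect to the unconditioned law. The last $\epsilon n$ blocks are distributed as the first $\epsilon n$, so they are negligible as $\epsilon\to0$. The convergence therefore holds for bridges.

Finally, sum over $n$ with weight $r\PP(Y_n=0)/n=O(rn^{-1-1/(D-2)})$. The limit is $\int d\tau\,\tau^{-1}\E[(2\pi\ell_\tau)^{-1/2}\,\cdot\,]$, where $\ell_\tau$ is the total Brownian time. By scaling, $\ell_\tau=\tau^{1/(\alpha-1)}\ell_1$, so $d\tau/\tau=(\alpha-1)d\ell/\ell$. This is the measure $\LL$.\qed

\subsection*{Proof of Lemma~\ref{lem:local}}
Let $\gamma_i$ be either of the two differences in the lemma, and $\gamma(y)$ the announced bound. Up to the factor $1/R$, $\gamma_i$ counts the trees with root height $i$, positive heights, and some height at most $1$. A tree with $m$ labelled vertices has the extra weight $z^m$ in the first case and $1-z^m$ in the second.

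Keep only the trees in which all heights at most $1$ lie in the subtree of a single vertex of generation $n=\lfloor\tau r^{D-2}\rfloor$. Since $1-z^{m+m'}\ge z^m(1-z^{m'})$, we get in both cases
\[
\gamma_i\ge\E\big[z^nX_1(i-1,z)X_2(i-1,z)\,\gamma_{i+Y_n}\big],
\]
where the $X_j$ now refer to a chain of $n$ blocks started at height $0$. By Lemma~\ref{lem:two}(i), $\kappa r^3\gamma_{\lfloor ry\rfloor}dy$ converges vaguely to $\gamma(y)dy$. Let $\mathsf Y_\tau$ be the limit of $Y_n/r$. The local limit theorem and the convergence of bridges give
\[
\liminf\kappa r^3\gamma_i\ge\E\big[\X_1^\sigma(y)\X_2^\sigma(y)\,\gamma(y+\mathsf Y_\tau)\big].
\]
Let $\tau\to0$ and use the continuity of $\gamma$.\qed

\subsection*{Short cycles for $D<4$}
Consider all two-face mobiles, up to a shift of heights, with $n\ge0$ labelled vertices on the cycle. We claim that their total weight, with the extra factor $1-z^{N-2}$, is at most
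\begin{equation}\label{eq:short}
C(n+1)^{-1/2}r^{-\alpha}.
\end{equation}
The sum of these bounds over $n<\eta r^{D-2}$ is $(O(\sqrt\eta)+o(1))/r$, as needed in Section~5.2.

Sum first over the trees hanging from the cycle. Each one loses a factor $1-O(r^{-2})$ when $1$ is replaced by $z$. The extra factor may thus be bounded by $C\sum\min(1,j/r^2)$, where $j$ runs over the sizes of the nodes of the cycle. Mark such a node. With its entry and exit steps, it has total weight $O(j\mathsf p_j)$. For a prescribed increment, its weight is at most $Cq_jx_+^j\sum_{a+b=j}(ab)^{-1/2}=O(j^{1/2}\mathsf p_j)$, where $a,b\geq 1$. The rest of the cycle consists of complete blocks and at most two subcritical chains of nodes. Its total weight is $O(1)$, and its weight for a prescribed increment is $O((n+1)^{-1/(D-2)})$. The total is therefore at most
\[
C\sum_jj\,\mathsf p_j\min(1,j/r^2)\min\big(j^{-1/2},(n+1)^{-1/(D-2)}\big).
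\]
Bound the last minimum by the weighted geometric mean $j^{\alpha/2-1}(n+1)^{-1/2}$. Then (H) gives \eqref{eq:short}.

\section{The small volume limit for large faces}

We prove \eqref{eq:small}. By \eqref{eq:dom}, we must show that $\Phi_1(S,T)\asymp T^{1-\alpha}e^{-2T}$ for $S\asymp T\to\infty$. We use repeatedly that
\begin{equation}\label{eq:lap}
\int_0^\infty\ell^{-\gamma}e^{-\ell/2-2y^2/\ell}d\ell\asymp y^{1/2-\gamma}e^{-2y}\qquad(y\ge1).
\end{equation}

\subsection*{The decay of $w$}
Let $\tilde w$ be smooth, non-increasing, constant near $-\infty$, and equal to $w=u^1-1$ on $[1,\infty)$. A bridge of duration $\ell$ has mean occupation density $o_\ell(x)=\int_{2|x|}^\infty e^{-s^2/2\ell}ds$. According to whether $y+B$ reaches $1$ or not,
\begin{equation}\label{eq:el}
\mathsf e_\ell(y)\le e^{-\ell/2}\Big(e^{-2(y-1)^2/\ell}+\frac12\int\tilde w(y+x)\,o_\ell(x)\,dx\Big)\qquad(y\ge2).
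\end{equation}
Let $\mathcal G$ generate the symmetric L\'evy process $\zeta$ with jump density
\[
\mathsf n(x)=\frac12\int_0^\infty\ell^{-1-\alpha}e^{-\ell/2}o_\ell(x)\,d\ell,
\]
which is $O(|x|^{-\alpha-1/2}e^{-2|x|})$ at infinity. Put $k_0=\frac12\int\ell^{-\alpha}(1-e^{-\ell/2})d\ell$. Then \eqref{eq:tree}, \eqref{eq:lap} and \eqref{eq:el} give
\[
(k_0-\mathcal G)\tilde w\le\mathsf s,\qquad\mathsf s(y)=C\,\mathbf 1_{y<2}+C\,y^{-\alpha-1/2}e^{-2y}\,\mathbf 1_{y\ge2}.
\]
Hence $\tilde w(y)\le\int_0^\infty e^{-k_0\tau}\E\,\mathsf s(y+\zeta_\tau)\,d\tau$. Since
\[
\int e^{2x}o_\ell(x)dx=\int_0^\ell e^{2s(\ell-s)/\ell}ds<\ell e^{\ell/2},
\]
we have $\E e^{2\zeta_\tau}=e^{k'\tau}$ with $k'<k_0$. The tilted density $e^{2x}\mathsf n(x)$ has a finite moment of order $\alpha-1<1$ at infinity. So the submultiplicative function $\varpi(y)=e^{2y}(1+|y|)^{\alpha-1}$ satisfies $\E\varpi(\zeta_\tau)\le C(1+\tau)e^{k'\tau}$. As $\int\varpi\,\mathsf s<\infty$, we obtain
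\begin{equation}\label{eq:wdec}
\int\varpi\,\tilde w<\infty,\qquad\text{hence}\quad\tilde w(y)=O(y^{1-\alpha}e^{-2y})\quad(y\to\infty).
\end{equation}

\subsection*{An integrated estimate}
For $S,T\ge2$, set
\begin{align*}
H(S,T)&=S^{1-D}\int_T^\infty D(S+h)^{D-1}\Phi_1(S,h)\,dh\\
&=S^{1-D}\,\LL\Big[\partial_S\X_1^*\;e^{-\frac12\sum b_i}\big(1-e^{-\nu_{2,T}(w)}\big)\Big].
\end{align*}
We have $b_j\ge g_j$, and the arcs have non-negative endpoints. So the conditional mean of the last two factors is at most $\sum_ie^{-(\ell-g_i)/2}\,\mathsf e_{b_i}(T)$. For the first factor we use the last bound of Lemma~\ref{lem:der}.

By \eqref{eq:PD}, the pair $(g,g')=(g_i,\ell-g_i)$ has intensity
\begin{equation}\label{eq:gg}
c\,(g+g')^{-1/2}g^{-\alpha}g'^{\,\alpha-2}dg\,dg'
\end{equation}
under $\LL$. Given the gaps, $M$ is at most the range of $B$ outside gap $i$, so $\E(1+M)^D\le C(1+g')^\alpha$. Also $\E\sum_{j\ne i}a_j=Cg'$. Integrate over $g'$, and then over $\beta_i$ at fixed $b=g/(1-\beta_i)$. This gives
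\[
H(S,T)\le C\int_0^\infty b^{-\alpha}(1+\sqrt b)\,\mathsf e_b(T)\,db .
\]
Now insert \eqref{eq:el}. By \eqref{eq:lap}, the first term is $O(T^{1-\alpha}e^{-2T})$. The second is the convolution of $\tilde w$ with an integrable kernel which is $O(|x|^{1-\alpha}e^{-2|x|})$ at infinity. By \eqref{eq:wdec},
\begin{equation}\label{eq:Hup}
H(S,T)\le CT^{1-\alpha}e^{-2T}.
\end{equation}

For a lower bound when $S\asymp T$, keep the loops having a gap with $g'\le1$, $\frac13\le\beta_i\le\frac23$ and $2T\le b_i\le2T+\sqrt T$. Require also that $M\le1$, and that the other arcs have bounded total duration and bounded range. By \eqref{eq:gg}, these loops have mass at least $cT^{-\alpha}$. With probability at least $\frac12$, the long arc on side $1$ stays above $-S/2$, and then
\[
\partial_S\X_1^*\ge D\,\nu_{1,S}(y^{D-1})\,\X_1^0\ge c\,TS^{D-1}.
\]
The long arc on side $2$ goes below $-T$ with probability at least $e^{-2(T+1)^2/b_i}$, and then $\nu_{2,T}(w)=\infty$. Since $b_i/2+2(T+1)^2/b_i\le2T+C$, we get $H(S,T)\ge c\,T^{1-\alpha}e^{-2T}$.

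\subsection*{End of the proof}
By Theorem~\ref{th:main}, $\Phi_\sigma(1+\omega,1-\omega)$ is non-increasing in $\sigma$ and non-decreasing in $\omega$. By \eqref{eq:dom}, $\Phi_1(S,h)$ is therefore non-increasing in $h$. For $S\asymp T$ large and any fixed $h_1>0$, this gives
\[
\frac c{h_1}\big(H(S,T)-H(S,T+h_1)\big)\le\Phi_1(S,T)\le C\,H(S,T-1).
\]
By \eqref{eq:Hup} and the lower bound on $H$, we may choose $h_1$ so that $H(S,T+h_1)\le\frac12H(S,T)$. This proves \eqref{eq:small}.\qed

\end{document}
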